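\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\Cn}{\mathcal{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}

\title{Almost all eigenvalues of the pure $p$-Laplacian on a generic flat torus are non-Ljusternik--Schnirelman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dimension $N$, the $p$-Laplacian has at most $C\lambda^{N/p}$ Ljusternik--Schnirelman (LS) eigenvalues below $\lambda$. Bobkov recently showed that the spectrum contains at least one further point when $p$ is slightly larger than $2$ and the domain is a suitable rectangle. We prove that the LS eigenvalues can be a negligible part of the spectrum, for every $p\neq2$ and without weights or potentials. On almost every flat torus of dimension $N\geq3$, the number of distinct eigenvalues below $\lambda$ is at least $c\lambda^{2N/p}$ if $1<p<2$, and at least $c\lambda^{N(N-1)/p}$ if $p>2$. Thus Weyl's law fails for the full spectrum, even in the order of growth. For $p>2$, the same phenomenon occurs for the Dirichlet problem in periodic cylinders. The proof attaches eigenvalues to rational subspaces of $\R^N$ and shows that different subspaces give different eigenvalues.
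\end{abstract}

\section{Introduction}\label{sec:intro}

Let $p\in(1,+\infty)$ and $\T^N=\R^N/2\pi\Z^N$. Let $\Pos_N$ be the cone of positive definite symmetric $N\times N$ matrices, and put $|\xi|_g=\langle g\xi,\xi\rangle^{1/2}$ for $g\in\Pos_N$. A number $\lambda$ is an \emph{eigenvalue} of the $p$-Laplacian on the flat torus $(\T^N,g)$ if some $u\in W^{1,p}(\T^N)\setminus\{0\}$ satisfies
\begin{equation}\label{eq:weak}
\int_{\T^N}|\nabla u|_g^{p-2}\langle g\nabla u,\nabla\phi\rangle
=\lambda\int_{\T^N}|u|^{p-2}u\,\phi
\quad\text{for all }\phi\in W^{1,p}(\T^N).
\end{equation}
In Euclidean coordinates, this is the equation $-\Delta_pu=\lambda|u|^{p-2}u$ in $\R^N$ for functions with the lattice of periods $2\pi g^{-1/2}\Z^N$. Every flat torus arises in this way. The \emph{spectrum} $\sigma_p(g)$ is the set of all eigenvalues, that is, of all critical values of
\[
R_p[u;g]=\frac{\int_{\T^N}|\nabla u|_g^p}{\int_{\T^N}|u|^p}.
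\]

The classical source of eigenvalues is the Ljusternik--Schnirelman principle. Let $\Sigma_k$ consist of the compact symmetric sets $\mathcal A\subset W^{1,p}(\T^N)\setminus\{0\}$ of Krasnoselskii genus at least $k$. For $k\geq2$, this means that every continuous odd map $\mathcal A\to\R^{k-1}$ has a zero. The numbers
\begin{equation}\label{eq:LS}
\lambda_k(p;g)=\inf_{\mathcal A\in\Sigma_k}\max_{u\in\mathcal A}R_p[u;g],\qquad k\in\mathbb N,
\end{equation}
are eigenvalues, see \cite{szulkin}. As in \cite{bobkov}, we call them \emph{LS eigenvalues}. We compare two counting functions:
\[
\Nc_{\rm LS}(\lambda)=\#\{k:\ \lambda_k(p;g)\leq\lambda\},
\qquad
\Nc(\lambda)=\#\big(\sigma_p(g)\cap[0,\lambda]\big).
\]
The first counts with multiplicity. The second counts each value once, and we allow it to be infinite. The growth of $\Nc_{\rm LS}$ is of the Weyl order $\lambda^{N/p}$, see \cite{F,mazurowski}; we only need the upper bound
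\begin{equation}\label{eq:weyl}
\Nc_{\rm LS}(\lambda)\leq C\lambda^{N/p}\quad\text{for }\lambda\geq1.
\end{equation}

If $p=2$ or $N=1$, every eigenvalue is an LS eigenvalue. Whether this remains true in general is an old question, which goes back to the search for upper bounds on the number of critical levels in \cite{FNSS}. The following answers are known.
\begin{enumerate}
\item \textsc{Binding \& Rynne} \cite{BR} obtained any prescribed finite number of non-LS eigenvalues by choosing a weight or a potential. They treated the periodic problem in one dimension and a Neumann problem in higher dimensions. \textsc{Dr\'abek \& Tak\'a\v{c}} \cite{DT} gave a minimax formula for a non-LS eigenvalue of the periodic problem with a potential.
\item \textsc{Brasco \& Franzina} \cite{BF} found infinitely many non-LS critical values on a disconnected set, for a quotient whose numerator and denominator have different exponents.
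\item \textsc{Bobkov} \cite{bobkov} treated the \emph{pure} $p$-Laplacian, with no weight or potential and with equal exponents. For $p>2$ close to $2$ and a rectangle close to the square, he showed that at least one of two explicit Dirichlet eigenvalues is non-LS.
\item On finite graphs, \textsc{Colbrook} \cite{colbrook} proved that the full spectrum is finite and can be exponentially large.
\end{enumerate}
These results leave room for the possibility that the LS sequence of the pure $p$-Laplacian misses only a few exceptional values. We therefore ask:
\begin{itemize}
\item[($\mathcal W$)] Do the LS eigenvalues make up a positive proportion of the spectrum? Does $\Nc$ at least obey the Weyl bound \eqref{eq:weyl}?
\end{itemize}
We show that both answers are negative, for every $p\neq2$. Call a subset of $\Pos_N$ \emph{negligible} if it has Lebesgue measure zero and is of the first Baire category.

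\begin{theorem}\label{thm:main}
Let $N\geq3$ and $p\neq2$. For every $g\in\Pos_N$ outside a negligible set, there is $c>0$ such that, for all sufficiently large $\lambda$,
\[
\Nc(\lambda)\geq
\begin{cases}
c\,\lambda^{2N/p}&\text{if }1<p<2,\\
c\,\lambda^{N(N-1)/p}&\text{if }p>2.
\end{cases}
\]
In particular, there are infinitely many non-LS eigenvalues, and the proportion of LS eigenvalues in $\sigma_p(g)\cap[0,\lambda]$ is $O(\lambda^{-N/p})$ as $\lambda\to+\infty$.
\end{theorem}

The phenomenon survives the presence of a Dirichlet boundary. Let $\omega\subset\R^n$ be a bounded domain and let $g\in\Pos_m$. On the periodic cylinder $\T^m\times\omega$, with points $(x,z)$, we define $\Nc$ and $\Nc_{\rm LS}$ using the space $W_0^{1,p}(\T^m\times\omega)$ and the energy $\int(|\nabla_xu|_g^2+|\nabla_zu|^2)^{p/2}$.

\begin{theorem}\label{thm:dir}
Let $p>2$, $m\geq3$, and let $\omega\subset\R^n$ be a bounded domain. For every $g\in\Pos_m$ outside a negligible set, there is $c>0$ such that the Dirichlet $p$-Laplacian in $\T^m\times\omega$ satisfies
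\[
\Nc(\lambda)\geq c\,\lambda^{m(m-1)/p}\quad\text{for all sufficiently large }\lambda.
\]
In particular, if $n<m(m-2)$, the proportion of LS eigenvalues in the spectrum tends to zero.
\end{theorem}

To our knowledge, the published literature contains no earlier example in which the full spectrum of the pure $p$-Laplacian is shown to violate the Weyl bound. Our arguments do not cover two-dimensional tori or bounded Euclidean domains, see Remark~\ref{rem:limits}.

The idea is as follows. An integer $N\times d$ matrix $K$ of rank $d$ lifts eigenfunctions from $\T^d$ to $\T^N$. For $p=2$ this is of no use, since every eigenvalue already belongs to a plane wave. For $p\neq2$, we find an open set of $d$-dimensional tori with an eigenvalue whose eigenfunctions vary in \emph{every} direction. Such an eigenvalue increases strictly under every positive rank-one change of the matrix defining the torus. Its lift is therefore insensitive to the change $g\mapsto g+\eta\eta^T$ exactly when $\eta$ is orthogonal to the columns of $K$. It follows that, for generic $g$, different column spaces give different eigenvalues. It remains to count the column spaces, and their number below the level $\lambda$ is at least of order $\lambda^{Nd/p}$. We can take $d=2$ if $p<2$, and $d=N-1$ if $p>2$.

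\medskip
Section~\ref{sec:prelim} constructs the eigenvalues on $\T^d$ and counts the subspaces. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main} and some remarks. Theorem~\ref{thm:dir} is proved in Section~\ref{sec:dir}.

\section{Preliminaries}\label{sec:prelim}

All integrals over tori are taken with respect to the normalized Haar measure, and $\hat u(k)$ denotes a Fourier coefficient. We call $u\in W^{1,p}(\T^d)$ \emph{degenerate} if $\langle\xi,\nabla u\rangle=0$ a.e.\ for some $\xi\in\R^d\setminus\{0\}$. For $M,M'\in\Pos_d$, we write $M\prec M'$ if $M'=M+\xi\xi^T$ for some $\xi\neq0$. Clearly,
\begin{equation}\label{eq:strict}
M\prec M'\ \text{ and }\ u\text{ is not degenerate}\quad\Longrightarrow\quad R_p[u;M]<R_p[u;M'].
\end{equation}

We use three standard facts.
\begin{itemize}
\item Eigenfunctions on a torus are of class $C^1$, see \cite{tolksdorf}.
\item Consider the subspace of functions which change sign under some given half-period translations. A critical point of $R_p$ on this subspace is an eigenfunction. To see this, average the test function in \eqref{eq:weak}, with signs, over the finite group generated by these translations.
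\item If $M'\leq tM$ as quadratic forms, then $R_p[\,\cdot\,;M']\leq t^{p/2}R_p[\,\cdot\,;M]$. Hence a minimum or a minimax of $R_p[\,\cdot\,;M]$ over a family independent of $M$ is continuous in $M$ and homogeneous of degree $p/2$.
\end{itemize}

A \emph{strict branch of dimension $d$} is a nonempty open cone $\Cn\subset\Pos_d$, together with a continuous function $G:\Cn\to(0,+\infty)$ which is homogeneous of degree $p/2$ and has the following properties:
\begin{itemize}
\item[(B1)] $G(M)\in\sigma_p(M)$ for every $M\in\Cn$;
\item[(B2)] $G(M)<G(M')$ whenever $M,M'\in\Cn$ and $M\prec M'$.
\end{itemize}

\subsection{The Weyl bound and lifts of eigenfunctions}

The first lemma is well known. We include its short proof.

\begin{lemma}\label{lem:weyl}
The bound \eqref{eq:weyl} holds on $(\T^N,g)$. It also holds for the Dirichlet problem in $\T^m\times\omega$, with $N=m+n$.
\end{lemma}
\begin{proof}
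Divide $\T^N$ into $j^N$ equal cubes, and map a function to the vector of its averages over these cubes. This map is continuous and odd. If $k>j^N$, it vanishes at some point $u$ of any given $\mathcal A\in\Sigma_k$. The Poincar\'e inequality in each cube gives $R_p[u;g]\geq cj^p$. Thus $\lambda_k\geq cj^p$ for $k>j^N$, which implies \eqref{eq:weyl}. In the Dirichlet case, first extend functions by zero from $\omega$ to a cube containing $\omega$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $K$ be an integer $N\times d$ matrix of rank $d$, let $g\in\Pos_N$, and put $M=K^TgK$. For $v\in W^{1,p}(\T^d)\setminus\{0\}$, set $u(x)=v(K^Tx)$. Then $R_p[u;g]=R_p[v;M]$. If $v$ is an eigenfunction on $(\T^d,M)$, then $u$ is an eigenfunction on $(\T^N,g)$. In particular, $\sigma_p(K^TgK)\subset\sigma_p(g)$.
\end{lemma}
\begin{proof}
The map $x\mapsto K^Tx$ is a surjective homomorphism $\T^N\to\T^d$, so it preserves the measure. Also $\nabla u(x)=K\nabla v(K^Tx)$. This proves the first claim.

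By density, it suffices to check \eqref{eq:weak} for $\phi=e^{i\langle\ell,x\rangle}$, $\ell\in\Z^N$. The Fourier series of a function of $K^Tx$ is supported in $K\Z^d$. Thus both sides vanish if $\ell\notin K\Z^d$. If $\ell=Kk$, then \eqref{eq:weak} is the equation for $v$ tested with $e^{i\langle k,y\rangle}$.
\end{proof}

\subsection{Strict branches for $p>2$}\label{sec:super}

Let $p>2$ and $d\geq1$. Consider the space
\[
Y_d=\{u\in W^{1,p}(\T^d):\ u(x+\pi e_1)=-u(x)\}.
\]
Its elements are the functions whose Fourier series involve only frequencies $k$ with $k_1$ odd. For $M\in\Pos_d$, set
\[
G_d(M)=\min_{u\in Y_d\setminus\{0\}}R_p[u;M],
\qquad
q(M)=\min\{|k|_M^2:\ k\in\Z^d,\ k_1\text{ odd}\}.
\]
The first minimum is attained by compactness, and it is a positive eigenvalue. For $p=2$, it would equal $q(M)$. We measure the deviation from the linear case by
\[
a_d=\inf_{M\in\Pos_d}\frac{G_d(M)^{2/p}}{q(M)}.
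\]
We will show that $a_d$ decreases strictly with $d$, while degenerate functions cannot do better than $a_{d-1}$.

\begin{lemma}\label{lem:deg}
If $d\geq2$ and $u\in Y_d\setminus\{0\}$ is degenerate, then $R_p[u;M]^{2/p}\geq a_{d-1}\,q(M)$.
\end{lemma}
\begin{proof}
The frequencies of $u$ are orthogonal to some $\xi\neq0$. Being integer vectors, they lie in $\Z^d\cap H$ for a rational hyperplane $H$. This lattice contains a vector with an odd first coordinate. Hence it has a basis $b_1,\dots,b_{d-1}$ in which $b_1$, and only $b_1$, has an odd first coordinate. Let $B$ be the matrix with these columns. The first coordinate of $Bk$ is odd if and only if $k_1$ is odd. Therefore $u(x)=v(B^Tx)$ with $v\in Y_{d-1}$, and $q(B^TMB)\geq q(M)$. By Lemma~\ref{lem:lift},
\[
R_p[u;M]^{2/p}=R_p[v;B^TMB]^{2/p}\geq a_{d-1}\,q(B^TMB)\geq a_{d-1}\,q(M).\qedhere
\]
\end{proof}

The substitution $u\mapsto|u|^{p/2-1}u$, used by Lindqvist \cite{lind} to compare first eigenvalues for different exponents, gives $a_d\geq4/p^2$. We need the strict inequality.

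\begin{lemma}\label{lem:gap}
We have $a_d>4/p^2$ for every $d\geq1$.
\end{lemma}
\begin{proof}
Suppose not. Then there are sequences of matrices $M$ and functions $u\in Y_d$, whose index we omit, such that
\[
q(M)=1,\qquad\int|u|^p=1,\qquad R_p[u;M]\leq(2/p)^p+o(1).
\]
After a linear change of variables, $u$ is a periodic function on $\R^d$, its gradient is measured in the Euclidean norm, and integrals are averages over a period cell. Put
\[
v=|u|^{p/2-1}u,\qquad\tau=\tfrac p2|\nabla u|,\qquad E=\big||\nabla v|-|v|\big|.
\]
Then $|\nabla v|^2=|u|^{p-2}\tau^2$ and $E^2=|u|^{p-2}(\tau-|u|)^2$. The function $v\in W^{1,2}_{\rm loc}$ has the same antiperiod as $u$. Hence all its frequencies have length at least $1$, and $\int|\nabla v|^2\geq\int v^2=1$.

The function $f(t)=1-\frac2p+\frac2pt^p-t^2$ is positive on $[0,+\infty)\setminus\{1\}$, satisfies $f(1)=f'(1)=0<f''(1)$, and grows like $t^p$. Thus $f(t)\geq c_p(t-1)^2$ with $c_p>0$. By homogeneity,
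\[
c_pE^2+|\nabla v|^2\leq\Big(1-\frac2p\Big)|u|^p+\frac2p\,\tau^p.
\]
Since $\int\tau^p\leq1+o(1)$, integration gives
\begin{equation}\label{eq:two}
\int|\nabla v|^2\to1\qquad\text{and}\qquad\int E^2\to0.
\end{equation}
We show that these two limits are incompatible.

Let $\nu$ be the probability measure on $[1,+\infty)$ which places the mass $|\hat v(k)|^2$ at the length of each frequency $k$. By \eqref{eq:two}, its second moment tends to $1$. So $\nu$ converges weakly to the Dirac mass at $1$. Let $j_d(\rho)$ be the average of $\cos h_1$ over the sphere $\{h\in\R^d:|h|=\rho\}$. This function is bounded and continuous. It is a multiple of $\rho^{1-d/2}J_{d/2-1}(\rho)$, where $J$ is the Bessel function, so we can fix $\rho>0$ with $j_d(\rho)<0$. By Parseval's identity, the average of $\int v(x)v(x+h)\,dx$ over $|h|=\rho$ equals
\begin{equation}\label{eq:neg}
\int_1^\infty j_d(\rho t)\,d\nu(t)\longrightarrow j_d(\rho)<0.
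\end{equation}

On the other hand, fix $h$ with $|h|=\rho$. For a.e.\ $x$, the function $w(t)=v(x+th)$ is absolutely continuous on $[0,1]$ and satisfies $|w'(t)|\leq\rho\big(|w(t)|+E(x+th)\big)$. If $w(0)w(1)<0$, then $w$ has a zero, and Gr\"onwall's inequality gives
\[
\max_{[0,1]}|w|\leq\rho e^\rho\int_0^1E(x+th)\,dt.
\]
So in all cases $v(x)v(x+h)\geq-\rho^2e^{2\rho}\int_0^1E(x+th)^2\,dt$. Consequently,
\[
\int v(x)v(x+h)\,dx\geq-\rho^2e^{2\rho}\int E^2\longrightarrow0,
\]
uniformly in $h$. This contradicts \eqref{eq:neg}.
\end{proof}

\begin{lemma}\label{lem:decr}
We have $a_{d+1}<a_d$ for every $d\geq1$.
\end{lemma}
\begin{proof}
We modulate an almost optimal function slowly in a new direction. For $\delta\in(0,1)$, the function $\varphi(y)=\sin y\,\max\{|\sin y|,\delta\}^{2/p-1}$ is Lipschitz and satisfies $\varphi(y+\pi)=-\varphi(y)$. Where $|\sin y|>\delta$, we have $|\varphi|^p=\sin^2y$ and $|\varphi|^{p-2}\varphi'^2=\frac4{p^2}\cos^2y$. Elsewhere both quantities are at most $1$. Hence
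\[
b:=\frac{\int_{\T}|\varphi|^{p-2}\varphi'^2}{\int_{\T}|\varphi|^p}\longrightarrow\frac4{p^2}\quad\text{as }\delta\to0.
\]
By Lemma~\ref{lem:gap}, we can fix $\delta$ so that $b<a_d$.

Take $M\in\Pos_d$ with $q(M)=1$ and $u\in Y_d\setminus\{0\}$, and put $A=R_p[u;M]^{2/p}$. The function
\[
w(z)=u\big(z_1-\tfrac12z_{d+1},z_2,\dots,z_d\big)\,\varphi\big(\tfrac12z_{d+1}\big)
\]
belongs to $Y_{d+1}$. Let $B$ be the matrix with the columns $e_1+e_{d+1},e_2,\dots,e_d,2e_{d+1}$. Then $w(B^T(x,y))=u(x)\varphi(y)$. For $t>0$, put $M_t=B^T\operatorname{diag}(M,t)B$. If $k_1$ is odd, then both the first and the last coordinates of
\[
Bk=(k_1,\dots,k_d,k_1+2k_{d+1})
\]
are odd. Hence $q(M_t)\geq1+t$.

For fixed $y$, the triangle inequality in $L^{p/2}(\T^d)$ gives
\[
\int_{\T^d}\big(|\nabla u|_M^2\varphi^2+t\,u^2\varphi'^2\big)^{p/2}dx
\leq\big(A\varphi^2+t\varphi'^2\big)^{p/2}\int_{\T^d}|u|^p\,dx.
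\]
Using Lemma~\ref{lem:lift}, we obtain
\[
(1+t)\,a_{d+1}\leq R_p[w;M_t]^{2/p}
\leq\left(\frac{\int_\T(A\varphi^2+t\varphi'^2)^{p/2}}{\int_\T|\varphi|^p}\right)^{2/p}.
\]
The right-hand side depends on $M$ and $u$ only through $A$, so we may let $A\to a_d$. It then equals $a_d+bt+o(t)$ as $t\to0+$. Since $b<a_d$, a small $t>0$ gives $a_{d+1}<a_d$.
\end{proof}

\begin{proposition}\label{prop:super}
Let $p>2$ and $d\geq2$. Then $G_d$ is a strict branch on the cone
\[
\Cn_d=\{M\in\Pos_d:\ G_d(M)^{2/p}<a_{d-1}\,q(M)\}.
\]
\end{proposition}
\begin{proof}
The cone is open because $G_d$ and $q$ are continuous. It is nonempty by Lemma~\ref{lem:decr}. Property (B1) is clear. Let $M,M'\in\Cn_d$ with $M\prec M'$, and let $u$ be a minimizer for $G_d(M')$. By Lemma~\ref{lem:deg}, $u$ is not degenerate. Then \eqref{eq:strict} gives $G_d(M)\leq R_p[u;M]<R_p[u;M']=G_d(M')$.
\end{proof}

\subsection{A strict branch for $1<p<2$}\label{sec:sub}

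Let $1<p<2$. In this range we use a mountain pass between two plane waves on $\T^2$. This is a periodic counterpart of the competition between nodal lines in the square, on which \cite{bobkov} is based. There the competition is decided numerically near $p=2$. Here a concavity inequality decides it for all $p<2$.

Let $\mu$ be the first Dirichlet eigenvalue of the $p$-Laplacian in $(0,\pi)$. Let $s$ be its positive eigenfunction, extended by $s(t+\pi)=-s(t)$ and normalized by $\int_\T|s|^p=1$. We recall that $s\in C^1$, that
\begin{equation}\label{eq:first}
(p-1)|s'|^p+\mu|s|^p\ \text{ is a positive constant},
\end{equation}
and that the Dirichlet eigenpairs in $(0,\pi)$ are $(j^p\mu,\,s(j\,\cdot))$, $j\in\mathbb N$, up to multiples of the eigenfunctions; see, e.g., \cite{DR}. A continuous function with $\varphi(t+\pi)=-\varphi(t)$ vanishes at both ends of some interval of length $\pi$. This has two consequences for such functions:
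\begin{itemize}
\item[(i)] $\int_\T|\varphi'|^p\geq\mu\int_\T|\varphi|^p$, with equality only if $\varphi=A\,s(\cdot-\alpha)$ for some $A\geq0$ and $\alpha\in\R$;
\item[(ii)] if $\varphi$ is an eigenfunction on $\T$, then its eigenvalue is $j^p\mu$ with $j$ odd.
\end{itemize}

Set
\[
S=\Big\{u\in W^{1,p}(\T^2):\ u(x+\pi,y)=u(x,y+\pi)=-u(x,y),\ \int|u|^p=1\Big\}
\]
and $s_\pm(x,y)=s(x\pm y)\in S$. Let $\Gamma$ be the set of continuous paths in $S$ from $s_+$ to $s_-$, and define
\[
G(M)=\inf_{\gamma\in\Gamma}\max_{u\in\gamma}R_p[u;M],\qquad M\in\Pos_2.
\]

\begin{lemma}\label{lem:pass}
For the identity matrix $I$, we have $2^{p/2}\mu<G(I)<10^{p/2}\mu$.
\end{lemma}
\begin{proof}
\emph{Upper bound.} Consider $u=\alpha s_++\beta s_-$ with $\alpha,\beta\geq0$ and $\alpha+\beta=1$. The variables $X=x+y$ and $Y=x-y$ are independent and uniformly distributed on $\T$. Since $p<2$,
\[
|\nabla u|^p=\big(2\alpha^2s'(X)^2+2\beta^2s'(Y)^2\big)^{p/2}
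\leq2^{p/2}\big(\alpha^p|s'(X)|^p+\beta^p|s'(Y)|^p\big).
\]
As $s$ has mean zero, Jensen's inequality gives $\int|u|^p\geq\max\{\alpha,\beta\}^p$. After normalization, these functions form a path in $\Gamma$. Therefore $G(I)\leq2\cdot2^{p/2}\mu<10^{p/2}\mu$, because $5^{p/2}>\sqrt5>2$.

\emph{Lower bound.} By the concavity of $t\mapsto t^{p/2}$ and by (i), every $u\in S$ satisfies
\begin{equation}\label{eq:slice}
\int|\nabla u|^p\geq2^{p/2-1}\int\big(|u_x|^p+|u_y|^p\big)\geq2^{p/2}\mu.
\end{equation}
Suppose that $u$ gives equality throughout. Then $u$ minimizes $R_p[\,\cdot\,;I]$ on $S$, so it is an eigenfunction and belongs to $C^1$. Moreover, $|u_x|=|u_y|$, and every horizontal or vertical slice of $u$ gives equality in (i). In particular, $u(x,y)=A(y)\,s(x-\alpha(y))$ with $A(y)\geq0$.

By \eqref{eq:first}, the function
\[
(p-1)|u_x|^p+\mu|u|^p=(p-1)|u_y|^p+\mu|u|^p
\]
is independent of both $x$ and $y$. Hence $A$ is a positive constant. The first Fourier coefficient of $u(\cdot,y)$ equals $A\hat s(1)e^{-i\alpha(y)}$, and $\hat s(1)\neq0$. So $\alpha$ can be chosen of class $C^1$ on $\R$. Now $u_y=-\alpha'(y)u_x$ forces $|\alpha'|\equiv1$. Thus $u$ is a translate of $s_+$ or of $s_-$.

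For a translate of $s_\pm$, we have $\hat u(1,\pm1)\neq0$ and $\hat u(1,\mp1)=0$. Hence the set
\[
W=\{u\in S:\ |\hat u(1,1)|=|\hat u(1,-1)|\}
\]
meets every path of $\Gamma$, and it contains no function giving equality in \eqref{eq:slice}. The infimum of $R_p[\,\cdot\,;I]$ over $W$ is attained, by the compactness of the embedding $W^{1,p}\subset L^p$. It is therefore larger than $2^{p/2}\mu$.
\end{proof}

\begin{proposition}\label{prop:sub}
Let $1<p<2$. Then $G$ is a strict branch on the cone
\[
\Cn=\{M\in\Pos_2:\ G(M)\neq\mu|k|_M^p\ \text{ for all }k\in(2\Z+1)^2\}.
\]
\end{proposition}
\begin{proof}
The cone is open, since only finitely many $k$ matter near a given $M$. A vector with two odd entries has squared length $2$ or at least $10$. So $I\in\Cn$ by Lemma~\ref{lem:pass}.

Fix $M\in\Cn$ and write $R=R_p[\,\cdot\,;M]$ and $c=G(M)$. Since $R[s_\pm]=\mu|(1,\pm1)|_M^p$, we have $c>R[s_\pm]$. Let $\mathcal K$ be the set of critical points of $R$ on $S$ at the level $c$. It is standard that $R$ satisfies the Palais--Smale condition on the $C^1$ manifold $S$, so $\mathcal K$ is compact.

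No element of $\mathcal K$ is degenerate. Indeed, the frequencies of a degenerate $u\in S$ are multiples of one primitive vector $k$, and they have odd entries. Hence $k\in(2\Z+1)^2$ and $u=\varphi(k_1x+k_2y)$ with $\varphi(t+\pi)=-\varphi(t)$. If $u$ is an eigenfunction, then so is $\varphi$. By (ii), the eigenvalue of $u$ is $\mu|jk|_M^p$ with $j$ odd, which differs from $c$.

We use the deformation theorem in the following form, see \cite{CDM}. Let $\mathcal O$ be an open neighborhood of $\mathcal K$ in $S$, possibly empty if $\mathcal K$ is empty. Then there are $\varepsilon>0$ and a continuous map $\Phi:S\to S$ such that $\Phi(s_\pm)=s_\pm$, $R\circ\Phi\leq R$, and
\[
\Phi\big(\{R\leq c+\varepsilon\}\setminus\mathcal O\big)\subset\{R\leq c-\varepsilon\}.
\]
It follows that
\begin{equation}\label{eq:meet}
\text{every }\gamma\in\Gamma\text{ with }\max_\gamma R\leq c+\varepsilon\text{ contains a point }u\in\mathcal O\text{ with }R[u]\geq c.
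\end{equation}
Otherwise we would have $R<c$ on the whole path $\Phi\circ\gamma\in\Gamma$, contrary to the definition of $c$. In particular, $\mathcal K$ cannot be empty, and (B1) holds.

Let $M\prec M'$. The function $D=R_p[\,\cdot\,;M']-R$ is continuous and nonnegative on $S$. By \eqref{eq:strict}, it is positive on the compact set $\mathcal K$. Hence $\mathcal O=\{D>\delta\}$ is a neighborhood of $\mathcal K$ for some $\delta>0$. By \eqref{eq:meet}, the maximum of $R_p[\,\cdot\,;M']$ on any path of $\Gamma$ is at least $c+\min\{\varepsilon,\delta\}$. Thus $G(M')>G(M)$, which proves (B2).
\end{proof}

\subsection{Counting rational subspaces}

The next lemma is a weak form of classical results of Schmidt \cite{schmidt}. We give a direct proof, in which large primes are treated as in Ekedahl's sieve \cite{ekedahl}.

\begin{lemma}\label{lem:count}
Let $1\leq d\leq N-1$, and let $\mathcal V$ be a nonempty open set of real $N\times d$ matrices. Then there are a compact set $\Q\subset\mathcal V$ of matrices of rank $d$ and a constant $c>0$ such that, for all large $L$, the integer matrices in $L\Q$ have at least $cL^{Nd}$ different column spaces.
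\end{lemma}
\begin{proof}
Let $\Q\subset\mathcal V$ be a closed cube, with edges of length $\delta$ parallel to the axes, on which no minor of any order vanishes. Put $\ell=\delta L$. The cube $L\Q$ contains $(1+o(1))\ell^{Nd}$ integer matrices. Call such a matrix \emph{primitive} if it has rank $d$ modulo every prime $r$. Equivalently, its columns form a basis of the lattice of all integer points in its column space. We first show that a positive proportion of the matrices is primitive. Fix a large number $P$.

\emph{Primes $r\leq P$.} The proportion of matrices of rank $d$ over $\Z/r\Z$ is $\prod_{j=0}^{d-1}(1-r^{j-N})$. By the Chinese remainder theorem, the proportion of integer matrices in $L\Q$ having rank $d$ modulo all $r\leq P$ tends, as $L\to\infty$, to a limit which is at least
\[
\theta:=\prod_{j=0}^{d-1}\zeta(N-j)^{-1}.
\]
Here $\theta>0$, because $N-j\geq2$.

\emph{Primes $P<r\leq\ell$.} At most $2r^{Nd-2}$ residue classes have rank less than $d$. Each contains at most $(2\ell/r)^{Nd}$ points of $L\Q$. These primes therefore exclude at most $2^{Nd+1}\ell^{Nd}/P$ matrices.

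\emph{Primes $r>\ell$.} Suppose that $K$ has rank less than $d$ modulo $r$. Let $j$ be the first column which depends on the preceding ones modulo $r$. Then some minor formed from the first $j-1$ columns and a set $J$ of $j-1$ rows is not divisible by $r$; the empty minor equals $1$. Since $j\leq N-1$, there are two different rows $i,i'\notin J$.

The minor formed from the first $j$ columns and the rows $J\cup\{i\}$ is a nonzero multiple of $r$ of size $O(L^d)$. It does not involve the entry $K_{i'j}$. So, for large $L$, the other entries leave at most $d$ possibilities for $r$. The analogous minor with the rows $J\cup\{i'\}$ is also divisible by $r$, and this determines $K_{i'j}$ modulo $r$. As $r>\ell$, it leaves at most one value of $K_{i'j}$. There are boundedly many choices of $(j,J,i,i')$. Hence these primes exclude $O(L^{Nd-1})$ matrices.

Choosing $P$ large, we obtain at least $\frac\theta2\ell^{Nd}$ primitive matrices for all large $L$. Two primitive matrices $K,K'\in L\Q$ with the same column space satisfy $K'=KB$ for an integer matrix $B$. The matrix $B=(K^TK)^{-1}K^TK'$ is bounded independently of $L$, because $\Q$ is a compact set of matrices of rank $d$. So each column space occurs a bounded number of times.
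\end{proof}

\section{Proof and discussion}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d=2$ if $p<2$, and $d=N-1$ if $p>2$. In both cases $2\leq d\leq N-1$. By Propositions~\ref{prop:super} and~\ref{prop:sub}, there is a strict branch $(\Cn,G)$ of dimension $d$. For an integer $N\times d$ matrix $K$ of rank $d$, define
\[
\mathcal U_K=\{g\in\Pos_N:\ K^TgK\in\Cn\},\qquad
\Lambda_K(g)=G(K^TgK)\quad\text{for }g\in\mathcal U_K.
\]
The set $\mathcal U_K$ is open and $\Lambda_K$ is continuous. By (B1) and Lemma~\ref{lem:lift}, $\Lambda_K(g)\in\sigma_p(g)$.

\emph{Step 1. Different subspaces give different eigenvalues.} Let $K$ and $K'$ have different column spaces. The set
\[
Z_{K,K'}=\{g\in\mathcal U_K\cap\mathcal U_{K'}:\ \Lambda_K(g)=\Lambda_{K'}(g)\}
\]
is relatively closed in $\mathcal U_K\cap\mathcal U_{K'}$. The two column spaces have the same dimension, so there is $\eta\in\R^N$ with $K'^T\eta=0$ and $\xi:=K^T\eta\neq0$. Suppose that $g$ and $\tilde g=g+t\eta\eta^T$ both lie in $\mathcal U_K\cap\mathcal U_{K'}$, where $t>0$. Then
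\[
K'^T\tilde gK'=K'^TgK',\qquad K^T\tilde gK=K^TgK+t\,\xi\xi^T.
\]
Hence $\Lambda_{K'}(\tilde g)=\Lambda_{K'}(g)$, whereas $\Lambda_K(\tilde g)>\Lambda_K(g)$ by (B2). Thus every line parallel to $\eta\eta^T$ meets $Z_{K,K'}$ in at most one point. By Fubini's theorem, $Z_{K,K'}$ has measure zero. Being relatively closed in an open set, it is also nowhere dense. The union $Z$ of these countably many sets is negligible.

\emph{Step 2. Counting.} Fix $g\in\Pos_N\setminus Z$. The set $\mathcal V$ of real $N\times d$ matrices $K$ with $K^TgK\in\Cn$ is open and nonempty. Let $\Q\subset\mathcal V$ be given by Lemma~\ref{lem:count}. Since $\Cn$ is a cone and $G$ is homogeneous, every integer matrix $K\in L\Q$ satisfies
\[
g\in\mathcal U_K\qquad\text{and}\qquad\Lambda_K(g)\leq C_0L^p,
\]
where $C_0$ does not depend on $K$ or $L$. For large $L$, these matrices have at least $cL^{Nd}$ different column spaces. By Step 1, they give at least $cL^{Nd}$ different eigenvalues. Taking $L=(\lambda/C_0)^{1/p}$, we obtain $\Nc(\lambda)\geq c'\lambda^{Nd/p}$ for all large $\lambda$.

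The last assertion of the theorem follows from Lemma~\ref{lem:weyl}, since $d\geq2$.
\end{proof}

\begin{remark}
The only property of the LS sequence that we used is \eqref{eq:weyl}. Consequently, on the tori of Theorem~\ref{thm:main}, \emph{any} sequence of eigenvalues with $\mu_k\geq ck^{p/N}$ for large $k$ covers a vanishing proportion of the spectrum. This applies to the minimax sequences defined by the cogenus and by the cohomological index, since their terms are not smaller than those of \eqref{eq:LS}. It also applies to any finite union of such sequences.
\end{remark}

\begin{remark}
All the eigenvalues counted above are variational in a broad sense. For $p>2$ they are minima of the Rayleigh quotient over subspaces of symmetric functions, and for $p<2$ they are mountain pass levels in such subspaces. Each of them persists, and varies continuously, under small changes of $g$. The use of symmetric subspaces to produce eigenvalues is classical; see, e.g., \cite{ADS,bobkov}. The new ingredient is property (B2), which allows us to tell the resulting values apart. For $p=2$ there is no strict branch of dimension $d\geq2$, because $\sigma_2(M)=\{|k|_M^2:k\in\Z^d\}$.
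\end{remark}

\begin{remark}\label{rem:limits}
The proof needs $2\leq d\leq N-1$, so it gives nothing on two-dimensional tori. Step 1 relies on the translation invariance of the torus, and we have not obtained an analogue for bounded Euclidean domains. We do not know whether the exponents in Theorem~\ref{thm:main} are optimal, whether strict branches of dimension $d\geq3$ exist for $p<2$, or whether the exceptional set of metrics is really needed.
\end{remark}

\section{On the Dirichlet problem in periodic cylinders}\label{sec:dir}

Let $p>2$ and let $\omega\subset\R^n$ be a bounded domain. We keep the notation $Y_d$, $G_d$, $q$, $a_d$, $\Cn_d$ of Section~\ref{sec:super}.

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
Put $d=m-1\geq2$. For $M\in\Pos_d$, define
\[
G^\omega(M)=\min\frac{\int_{\T^d\times\omega}\big(|\nabla_yv|_M^2+|\nabla_zv|^2\big)^{p/2}}{\int_{\T^d\times\omega}|v|^p},
\]
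where the minimum is taken over nonzero $v\in W_0^{1,p}(\T^d\times\omega)$ with $v(y+\pi e_1,z)=-v(y,z)$. The minimum is attained, depends continuously on $M$, and is a Dirichlet eigenvalue in $\T^d\times\omega$. The proof of Lemma~\ref{lem:lift} applies with the test functions $e^{i\langle\ell,x\rangle}\psi(z)$, $\psi\in C_c^\infty(\omega)$. Hence $G^\omega(K^TgK)$ is a Dirichlet eigenvalue in $\T^m\times\omega$ for every integer $m\times d$ matrix $K$ of rank $d$.

Consider the open set
\[
\Cn^\omega=\{M\in\Pos_d:\ G^\omega(M)^{2/p}<a_{d-1}\,q(M)\}.
\]
Let $v$ be a minimizer for some $M'\in\Cn^\omega$. If $\langle\xi,\nabla_yv\rangle=0$ for some $\xi\neq0$, then Lemma~\ref{lem:deg}, applied to the slices $v(\cdot,z)$, gives $G^\omega(M')^{2/p}\geq a_{d-1}q(M')$. This is impossible. As in Proposition~\ref{prop:super}, it follows that $G^\omega$ satisfies (B2) on $\Cn^\omega$. Step 1 of the proof of Theorem~\ref{thm:main} now applies to $(\Cn^\omega,G^\omega)$ without change, with $m$ in place of $N$. It yields a negligible set $Z\subset\Pos_m$.

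Let $\Lambda$ be the first Dirichlet eigenvalue of the $p$-Laplacian in $\omega$, and let $\psi$ be a corresponding eigenfunction. We test $G^\omega(M)$ with $u(y)\psi(z)$, where $u$ is a minimizer for $G_d(M)$. The triangle inequality in $L^{p/2}(\T^d\times\omega)$ gives
\begin{equation}\label{eq:prod}
G^\omega(M)^{2/p}\leq G_d(M)^{2/p}+\Lambda^{2/p}.
\end{equation}

Fix $g\in\Pos_m\setminus Z$, and apply Lemma~\ref{lem:count} to the open set of real matrices $K$ with $K^TgK\in\Cn_d$. On the resulting compact set $\Q$, we have
\[
a_{d-1}\,q(K^TgK)-G_d(K^TgK)^{2/p}\geq\varepsilon
\]
for some $\varepsilon>0$. On $L\Q$, the same difference is at least $\varepsilon L^2$, by homogeneity. Therefore \eqref{eq:prod} shows that, for large $L$, every integer matrix $K\in L\Q$ satisfies
\[
K^TgK\in\Cn^\omega\qquad\text{and}\qquad G^\omega(K^TgK)\leq C_0L^p.
\]
As in Step 2, we obtain $\Nc(\lambda)\geq c\lambda^{md/p}=c\lambda^{m(m-1)/p}$ for all large $\lambda$. Finally, Lemma~\ref{lem:weyl} gives $\Nc_{\rm LS}(\lambda)\leq C\lambda^{(m+n)/p}$, and $m+n<m(m-1)$ precisely when $n<m(m-2)$.
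\end{proof}

For example, when $p>2$, the Dirichlet problem in the slab $\T^3\times(0,1)$ has, for almost every $g$, at least $c\lambda^{6/p}$ distinct eigenvalues below a large level $\lambda$. At most $C\lambda^{4/p}$ of them are LS eigenvalues.

\end{document}
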